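\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BN}{\mathbf{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\resit}{r\acute{e}sit}

\title{Higher Iterative Residues and the Ramification of Wild Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. A wild automorphism of $k((X))$ is given by a power series $f=X+\cdots$, and the iterates $f^{p^n}$ give it a sequence of ramification numbers $i_n(f)$. For every prime $p$ and every sequence, we give necessary and sufficient conditions on the coefficients of $f$ for it to have that ramification sequence. The conditions are stated in terms of explicit determinants, and each of them is linear in a coefficient on which the previous ones do not depend. This extends the criteria of Kallal--Kirkpatrick, Nordqvist--Rivera-Letelier and Nordqvist, which concern the sequences $b+e(p+\cdots+p^n)$ with $e\le b$. In particular it settles the remaining case $p=2$ of Kallal and Kirkpatrick's question on $b$-ramified series. As applications, we compute the Haar measure of the set of series with a given ramification sequence, and the exact number of coefficients needed to determine that sequence.
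\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $k$ of characteristic $p$, and let $\nu$ be the $X$-adic valuation on $K=k((X))$. The wild automorphisms of $K$ are the substitutions $h\mapsto h\circ f$ with $f$ in the following group.

\begin{definition}[$\mathcal N(k)$]
The \emph{Nottingham group} $\mathcal N(k)$ consists of the series
\[f(X)=X+\sum_{r\ge1}c_rX^{r+1},\qquad c_r\in k,\]
with composition as the group law.
\end{definition}

Iterates are written $f^n$, and ordinary powers are written $f(X)^n$.

\begin{definition}[Ramification]
For $f\in\mathcal N(k)$ put $i(f)=\nu(f(X)-X)-1$. The \emph{ramification sequence} of $f$ consists of the numbers $i_n=i_n(f)=i(f^{p^n})$ for $n\ge0$. When $i_n$ is finite, $\delta_n=\delta_n(f)$ denotes the coefficient of $X^{i_n+1}$ in $f^{p^n}$.
\end{definition}

To any sequence $(i_n)_{n\geq 0}$ we attach the numbers
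\[e_n=\frac{i_n-i_{n-1}}{p^n},\qquad u_n=e_0+\cdots+e_n,\]
where $i_{-1}=u_{-1}=0$, and where $e_n=u_n=\infty$ if $i_n=\infty$. For a ramification sequence, the $u_n$ are the upper ramification numbers. If $p$ divides $i(f)$, then $i_n=p^ni(f)$ for all $n$ \cite{sen}. We therefore assume throughout that
\[b:=i_0\ \text{ is finite and prime to }p.\]

A series is called \emph{$b$-ramified} if $e_n=b$ for all $n$, that is, if $i_n=b(1+p+\cdots+p^n)$. Kallal and Kirkpatrick \cite[Question 1.4]{kk} asked how to recognize such a series from its coefficients. Their main theorem does this for odd $p>b^2$, by the nonvanishing of one explicit polynomial. Nordqvist and Rivera-Letelier \cite{nrl} treated all odd $p>b$, and Nordqvist \cite{nordqvist} treated all odd $p$, as well as the sequences for which $e_1=e_2=\cdots$ is a constant less than $b$. We consider the problem with no restriction on the prime or on the sequence.

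\begin{question}\label{question}
Given a sequence $(i_n)_{n\ge0}$ in $\BN\cup\{\infty\}$, for which coefficients $c_r$ is it the ramification sequence of $f$?
\end{question}

Two definitions are needed for the answer. The first lists the candidate sequences.

\begin{definition}[Admissible sequences]\label{admissible}
A sequence $(i_n)_{n\geq0}$ with $i_0=b$ is \emph{admissible of length} $N\in\{1,2,\dots,\infty\}$ if every finite $e_n$ is an integer and the following hold for integers $n$.
\begin{enumerate}
\item[(a)] If $1\le n\le N$, then $e_n>\frac{p-1}{p}u_{n-1}$.
\item[(b)] If $1\le n<N$, then $u_n$ is finite, and either $u_n=pu_{n-1}$, or $u_n>pu_{n-1}$ and $p\nmid u_n$.
\item[(c)] If $n>N$, then $e_n=\min\{e_N,\frac{p-1}{p}u_N\}$.
\end{enumerate}
\end{definition}

The length is determined by the sequence: it is the first $n\geq1$, if there is one, for which $u_n=\infty$ or $e_{n+1}\le\frac{p-1}{p}u_n$.

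The second definition gives our polynomials. For $\mu,l\in\BZ$, the coefficient of $X^l$ in $f(X)^\mu-X^\mu$ is
\[M_{\mu,l}=\sum_{s\ge1}\binom{\mu}{s}\sum_{l_1+\cdots+l_s=l-\mu}c_{l_1}\cdots c_{l_s}.\]

\begin{definition}[$P_{n,e}$ and $\rho_{n,e}$]\label{P}
Let $n\ge1$ and suppose that $i_{n-1}(f)$ is finite. For an integer $\mu=p^m\alpha$ with $p\nmid\alpha$ and $0\le m<n$, put
\[\mu^*=\mu+i_m,\qquad \delta(\mu)=\alpha\delta_m\in k^\times.\]
Let $e$ be an integer for which $j=i_{n-1}+p^n(e-b)$ is positive, and let
\[I=\{\mu\ge-p^{n-1}b\ :\ p^n\nmid\mu,\ \mu^*<j\}.\]
This finite set contains $-b$. In the square matrix $A=(M_{\mu,\xi^*})_{\mu,\xi\in I}$, replace the column $\xi=-b$ by $(M_{\mu,j})_{\mu\in I}$, and let $P_{n,e}$ be the determinant of the result. The \emph{higher iterative residues} of $f$ are
\[\rho_{n,e}=-\frac{c_b^{p^n}P_{n,e}}{\prod_{\mu\in I}\delta(\mu)}.\]
\end{definition}

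Once $p$ and $i_0,\dots,i_{n-1}$ are fixed, $P_{n,e}$ is a polynomial in the $c_r$ with integer coefficients. We will see that the $\rho_{n,e}$ are the obstructions to solving Abel's equation $t\circ f=t+1$. They give the first nontrivial term of every $p$-power iterate.

\begin{theorem}\label{leading}
Let $n\geq1$ and suppose that $i_{n-1}(f)$ is finite. Then $e_n(f)$ is the least $e$ for which $P_{n,e}\ne0$, and $\delta_n=\rho_{n,e_n}$. If there is no such $e$, then $f^{p^n}=X$.
\end{theorem}

Taken by itself, Theorem~\ref{leading} imposes conditions for every $n$, and they are far from independent. The main theorem says exactly which ones are needed. Put
\[\kappa_n=(-1)^n\prod_{m=0}^{n-1}\delta_m^{(p-1)p^{n-1-m}},\qquad \lambda_n=-\delta_{n-1}^p\kappa_n^{p-1},\qquad r(n,e)=2i_{n-1}+p^n(e-u_{n-1}).\]

\begin{theorem}\label{main}
Let $p$ be any prime, $k$ any field of characteristic $p$, and $b$ any positive integer prime to $p$.
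\begin{enumerate}
\item The ramification sequence of every $f\in\mathcal N(k)$ with $i(f)=b$ is admissible.
\item Fix an admissible sequence $(i_n)$ of length $N$, and order the set
\[\mathcal I=\left\{(n,e)\in\BZ^2\ :\ 1\le n\le N,\ \tfrac{p-1}{p}u_{n-1}<e\le e_n\right\}\]
lexicographically. A series $f$ with $i(f)=b$ has ramification sequence $(i_n)$ if and only if it satisfies, for each $(n,e)\in\mathcal I$ in turn, the condition
\[
C(n,e):\qquad
\begin{cases}
\rho_{n,e}=0&\text{if }e<e_n,\\
\rho_{n,e}\ne0&\text{if }e=e_n\text{ and }u_n\ne pu_{n-1},\\
\rho_{n,e}=\lambda_n&\text{if }e=e_n,\ u_n=pu_{n-1}\text{ and }n<N,\\
\rho_{n,e}\notin\{0,\lambda_n\}&\text{if }e=e_n,\ u_n=pu_{n-1}\text{ and }n=N.
\end{cases}
\]
\item The conditions form a triangular system. More precisely, $r(n,e)$ is greater than $b$ and strictly increasing on $\mathcal I$. Let $(n,e)\in\mathcal I$ and $r=r(n,e)$, and let $S$ be the set of $f$ with $i(f)=b$ that satisfy the conditions preceding $C(n,e)$. Then membership in $S$, and the values of $\delta_0,\dots,\delta_{n-1}$ on $S$, depend only on $c_b,\dots,c_{r-1}$. Moreover, there is a polynomial $Q_{n,e}$ over $\BF_p$ such that
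\[\rho_{n,e}=\kappa_nc_r+Q_{n,e}(c_b,\dots,c_{r-1})\quad\text{on }S.\]
\end{enumerate}
\end{theorem}

Part (1) is essentially known from the theory of fields of norms (see Section~\ref{history}), and we obtain a direct proof of it along the way. The new content is in parts (2) and (3). When $N$ and $i_N$ are finite, so is the list of conditions. Since $\kappa_n\neq0$, none of them follows from the preceding ones.

For $b$-ramified series the criterion can be stated using \'Ecalle's iterative residue. Write
\[\ell_f(h)=\Res\frac{h\,dX}{f(X)-X},\qquad \resit(f)=\frac{b+1}{2}+\ell_f(1),\]
where $\Res$ takes the coefficient of $dX/X$. When $p=2$, the number $(b+1)/2$ is an integer.

\begin{corollary}\label{bramified}
A series $f$ with $i(f)=b$ is $b$-ramified if and only if $\ell_f(X^{ps})=0$ for $1\le s<b/p$ and
\[\resit(f)\ne0\quad(p\text{ odd}),\qquad\qquad \resit(f)\notin\{0,1\}\quad(p=2).\]
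\end{corollary}

This agrees with \cite{kk,nrl,nordqvist} for odd $p$, and with Lindahl and Rivera-Letelier \cite[Theorem E]{lrl} for $p=2$ and $b=1$. Here are two small cases of Theorem~\ref{main} that the earlier criteria do not cover. In both, $b=1$ and $c_1=1$.
\begin{itemize}
\item For $p=3$, the sequence $1,7,25,79,\dots$ with $e_n=2$ for $n\geq1$ has length $1$. It occurs exactly when $c_2=1$ and $c_3^2+c_3-c_4-c_5\notin\{0,-1\}$.
\item For $p=2$, the sequence $1,3,11,27,\dots$ with $e_n=2$ for $n\geq2$ has length $2$. It occurs exactly when $c_2=0$ and $c_4^2+c_6\notin\{0,1\}$.
\end{itemize}

Section~\ref{history} reviews earlier work and recalls a construction of Sen. Section~\ref{classification} contains the proofs of the results stated above. In Section~\ref{applications} we use the triangular system to compute Haar measures and to find how many coefficients determine the ramification sequence.

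\section{Ramification Sequences of Power Series}\label{history}

The only result on ramification that our proofs take from the literature is the following one \cite[Theorem 1]{sen}. It holds over every $k$, because ramification numbers do not change when $k$ is replaced by its perfect closure.

\begin{theorem}[Sen, 1969]\label{senthm}
If $n\geq1$ and $i_n(f)$ is finite, then $i_n(f)\equiv i_{n-1}(f)\pmod{p^n}$.
\end{theorem}

Thus the finite $e_n$ are integers, and the finite $i_n$ are prime to $p$. Write $\sigma h=h\circ f$ and $D=\sigma-1$. We have $\nu(Dh)\ge\nu(h)+b$ and $\sigma^p-1=D^p$, so $i_1\geq pb$, and equality is excluded by Sen's theorem. Applying this to the iterates of $f$ gives
\begin{equation}\label{growth}
i_n>pi_{n-1}\quad\text{whenever $i_{n-1}$ is finite.}
\end{equation}
In particular $e_1>\frac{p-1}{p}b$. It also follows that $\rho_{n,e}$ is defined whenever $e>\frac{p-1}{p}u_{n-1}$.

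The passage from $i_1$ to the whole sequence in \cite{kk} rests on the next theorem \cite{ls}, which generalizes a result of Keating \cite{keating92}.

\begin{theorem}[Laubie and Sa\"{\i}ne, 1998]\label{lsthm}
If $i_1(f)<(p^2-p+1)b$, then $e_n=e_1$ for all $n\ge1$.
\end{theorem}

The hypothesis says that $u_1<pu_0$. It just fails for $b$-ramified series in characteristic $2$, where $u_1=2u_0$. The strongest earlier criterion in terms of coefficients is the following.

\begin{theorem}[Kallal--Kirkpatrick, Nordqvist--Rivera-Letelier, Nordqvist]
Let $i(f)=b$. If $\ell_f(X^{ps})\ne0$ for some $s\ge1$, and $s$ is the largest such integer, then $e_n=b-s$ for all $n\ge1$. If there is no such $s$ and $p$ is odd, then $f$ is $b$-ramified if and only if $\resit(f)\ne0$.
\end{theorem}

This was proved in \cite{kk} for $b^2<p$, in \cite{nrl} for $b<p$, and in \cite{nordqvist} for $b>p$. The polynomial $P_b$ of \cite{kk} equals $2c_b^{b+1}\resit(f)$, by \cite[Theorem 1]{nrl}.

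More is known about which sequences occur. For perfect $k$, Wintenberger \cite{wintenberger} showed that every wild automorphism of infinite order arises from a $\BZ_p$-extension of local fields by the field of norms construction. The restrictions in Definition~\ref{admissible} reflect the classical restrictions on the breaks of cyclic extensions (see \cite{marshall}), and for finite $k$ the possible sequences were determined by Laubie \cite{laubie}. These results do not say which coefficients produce a given sequence.

Part (3) of Theorem~\ref{main} has two precursors at the level of the $p$th iterate. York \cite{york}, who computed iterates using the matrix of $\sigma$ on the monomials, described the elements of order $p$ in terms of their coefficients. Keating \cite{keating05} found the best lower bound for $i(g^p\circ f^{-p})$ in terms of $i(f)$ and $i(g\circ f^{-1})$.

We finish this section with a variant of the basis that Sen used to prove Theorem~\ref{senthm}. Write $g\sim h$ if $g$ and $h$ have the same leading term or are both zero, and write $O(X^a)$ for a series of valuation at least $a$. Terms with an infinite exponent are read as zero. Put
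\[x_m=\prod_{j=0}^{p^m-1}f^j(X),\qquad\text{so that}\qquad x_m\sim X^{p^m},\qquad \frac{\sigma x_m}{x_m}=\frac{f^{p^m}(X)}{X}.\]
Then for every $\alpha\in\BZ$,
\begin{equation}\label{Dx}
D(x_m^\alpha)=\alpha\delta_mX^{p^m\alpha+i_m}+O(X^{p^m\alpha+i_m+1}).
\end{equation}
Suppose that $i_{n-1}$ is finite. Let $V_n$ be the space of Laurent series in which no exponent is divisible by $p^n$, and let $W_n=X^{i_{n-1}}k((X^{p^n}))$. By removing leading terms one at a time, we can write any $h\in K$ as
\begin{equation}\label{split}
h=H(x_n)+s,\qquad H\in k((Y)),\quad s\in V_n,
\end{equation}
where one summand has the same leading term as $h$ and the other has larger valuation (if $h\neq0$).

\begin{lem}\label{basis}
Suppose that $i_{n-1}$ is finite.
\begin{enumerate}
\item The map $\mu\mapsto\mu^*$ is a bijection from $\BZ\setminus p^n\BZ$ to $\BZ\setminus(i_{n-1}+p^n\BZ)$.
\item For each $\mu\notin p^n\BZ$ there is $y_\mu\in V_n$ with $y_\mu\sim X^\mu$ and $Dy_\mu\sim\delta(\mu)X^{\mu^*}$.
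\item If $s\in V_n$ is nonzero, then $\nu(Ds)\le\nu(s)+i_{n-1}$ and $\nu(Ds)\not\equiv i_{n-1}\pmod{p^n}$.
\item Every $h\in K$ is uniquely of the form $Ds+w$ with $s\in V_n$ and $w\in W_n$. Both $Ds$ and $w$ have valuation at least $\nu(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m<n$, Sen's theorem gives $i_m\equiv i_{n-1}\pmod{p^{m+1}}$. So $\mu\mapsto\mu^*-i_{n-1}$ permutes the integers that are exactly divisible by $p^m$, which proves (1).

For $\mu=p^m\alpha$ with $p\nmid\alpha$, write $x_m^\alpha=H(x_n)+y_\mu$ as in \eqref{split}. Then $\nu(H(x_n))>\mu$, so $DH(x_n)=O(X^{\mu+i_n})$ by \eqref{Dx}. Since $i_n>i_m$, this proves (2).

Every $s\in V_n$ is a convergent sum $\sum\beta_\mu y_\mu$, and by (1) and (2) we have $\nu(Ds)=\min\{\mu^*:\beta_\mu\ne0\}$. This gives (3). Finally, every integer occurs exactly once among the valuations of the $Dy_\mu$ and of the monomials $X^l\in W_n$, which gives (4).
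\end{proof}

\section{Classification of Power Series by Ramification Sequence}\label{classification}

There are three steps. We first solve Abel's equation as far as possible, which proves Theorem~\ref{leading}. We then find when $e_{n+1}$ is forced by the earlier data. Lastly we show that, when it is not forced, each residue is controlled by one new coefficient.

Suppose that $i_{n-1}$ is finite. By Lemma~\ref{basis}(4), there are unique $t_n\in V_n$ and $R_n\in W_n$ such that
\begin{equation}\label{abel}
t_n\circ f-t_n=1-R_n.
\end{equation}

\begin{prop}\label{remainder}
We have
\[t_n\sim(-bc_bX^b)^{-p^{n-1}},\qquad \nu(R_n)>0,\qquad R_n\sim(c_bX^b)^{-p^n}\delta_nX^{i_n}.\]
In particular, $R_n=0$ if and only if $i_n=\infty$.
\end{prop}

\begin{proof}
We first show that for a given $n$ the first two assertions imply the third. Put $h=t_n^p-t_n$. Then $h\sim(-bc_bX^b)^{-p^n}$ and $Dh=R_n-R_n^p\sim R_n$. Write $h=H(x_n)+s$ as in \eqref{split}. The leading term of $H$ is $(-bc_b)^{-p^n}Y^{-b}$, so \eqref{Dx} gives
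\[DH(x_n)\sim(c_bX^b)^{-p^n}\delta_nX^{i_n}.\]
Each of $Dh$ and $DH(x_n)$ is zero or has valuation congruent to $i_{n-1}$ modulo $p^n$. If their leading terms were different, their difference $Ds$ would be nonzero with valuation in the same class. This contradicts Lemma~\ref{basis}(3), so the third assertion follows.

We prove the first two assertions by induction. For $n=1$ they follow from Lemma~\ref{basis}, since $(-b)^*=0$ and $\mu^*=\mu+b$ for every $\mu$ prime to $p$. Suppose that they hold for $n$, and that $i_n$ is finite. Then $t_n^p\in V_{n+1}$ and $D(t_n^p)=1-R_n^p$. Write $R_n^p=Ds+w$ with $s\in V_{n+1}$ and $w\in W_{n+1}$. By uniqueness, $t_{n+1}=t_n^p+s$ and $R_{n+1}=w$. Lemma~\ref{basis} gives $\nu(w)\geq p\nu(R_n)>0$ and
\[\nu(s)\ge p\nu(R_n)-i_n>\nu(R_n)-i_n=-p^nb.\]
Hence $t_{n+1}\sim t_n^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leading}]
Use the notation of Definition~\ref{P}. By Proposition~\ref{remainder}, it is enough to show that the coefficient of $X^j$ in $R_n$ is $c_b^{-p^n}\rho_{n,e}$.

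Work modulo $X^{j+1}$. If $\mu\ge-p^{n-1}b$ and $p^n\nmid\mu$ but $\mu\notin I$, then $\mu^*>j$, so $Dy_\mu\equiv0$. Expanding $X^\mu$ in the basis $(y_\xi)$, we see that the families $(DX^\mu)_{\mu\in I}$ and $(Dy_\mu)_{\mu\in I}$ differ by a unitriangular matrix. This has two consequences. First, $\det A=\prod_{\mu\in I}\delta(\mu)$, because the corresponding matrix for the $Dy_\mu$ is triangular when $I$ is ordered by $\mu^*$. Second, since $\nu(t_n)=-p^{n-1}b$, there is a row vector $\beta=(\beta_\mu)_{\mu\in I}$ with
\[1-R_n\equiv\sum_{\mu\in I}\beta_\mu DX^\mu.\]
The series $R_n$ has no term $X^{\xi^*}$. Comparing the coefficients of these terms shows that $\beta$ is the row of $A^{-1}$ indexed by $-b$. By Cramer's rule, the coefficient of $X^j$ in $R_n$ is therefore $-\sum_\mu\beta_\mu M_{\mu,j}=-P_{n,e}/\det A$.
\end{proof}

We will use Theorem~\ref{leading} in the following form: if $e\le e_n$ and $\rho_{n,e}$ is defined, then
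\begin{equation}\label{rhocoeff}
\frac{f^{p^n}(X)}{X}=1+\rho_{n,e}X^{i}+O(X^{i+1}),\qquad\text{where } i=i_{n-1}+p^ne.
\end{equation}
The first few of the $\rho_{1,e}$ are the residues of \cite{nrl,nordqvist}.

\begin{lem}\label{classical}
Let $e$ be an integer with $\frac{p-1}{p}b<e\le\min\{b,e_1\}$. Then
\[\rho_{1,e}=c_b^{p+1}\ell_f(X^{p(b-e)})\quad\text{if }e<b,\qquad\qquad\rho_{1,e}=c_b^{p+1}\resit(f)\quad\text{if }e=b.\]
\end{lem}

\begin{proof}
Put $\Delta=f(X)-X$ and expand $t_1(X+\Delta)$ in powers of $\Delta$. The term of order $s$ has valuation at least $(s-1)b$. The term of order $2$ is
\[-\frac{1}{bc_b}\binom{-b}{2}c_b^2X^b+O(X^{b+1})=-\frac{b+1}{2}c_bX^b+O(X^{b+1}).\]
Thus \eqref{abel} becomes
\[t_1'\Delta=1-R_1+\frac{b+1}{2}c_bX^b+O(X^{b+1}).\]
Multiply by $X^{p(b-e)}dX/\Delta$ and take residues. The left side becomes the exact form $d(X^{p(b-e)}t_1)$, whose residue is zero. Since $e\le e_1$, we have $R_1=c_b^{-p}\rho_{1,e}X^j+O(X^{j+1})$ with $j=b-p(b-e)$. So the right side gives $\ell_f(X^{p(b-e)})-c_b^{-p-1}\rho_{1,e}$, with the additional term $(b+1)/2$ when $e=b$.
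\end{proof}

For the second step we use the orbit $z_j=f^j(X)$. Whenever $n$ is fixed, we abbreviate $q=p^n$. Put
\[d_n=(p-1)\sum_{m=0}^{n-1}p^{n-1-m}i_m,\qquad r_n=i_n-d_n.\]
From $d_{n+1}=pd_n+(p-1)i_n$ we obtain by induction
\begin{equation}\label{dn}
d_n=p^nu_{n-1}-i_{n-1}=p^nu_n-i_n,
\end{equation}
the last equality when $i_n$ is finite. It follows that $r_0=b$, that $r_n=r(n,e_n)$, and that for $n\geq1$
\begin{equation}\label{rn}
r(n,e)=i_{n-1}+p^ne-d_n=r_{n-1}+p^n\left(e-\tfrac{p-1}{p}u_{n-1}\right).
\end{equation}

Suppose that $i_{n-1}$ is finite. If $j-l=p^m\alpha$ with $p\nmid\alpha$ and $m<n$, then $z_j-z_l\sim\alpha\delta_mX^{i_m+1}$. By Wilson's theorem, for $0\le j<q$ we have
\begin{equation}\label{Pi}
\Pi_j:=\prod_{0\le l<q,\ l\ne j}(z_j-z_l)\sim\kappa_nX^{d_n+q-1}.
\end{equation}
We also recall Euler's formula. For distinct elements $w_0,\dots,w_s$ of a field and $a\geq 0$,
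\begin{equation}\label{euler}
\sum_{j=0}^s\frac{w_j^a}{\prod_{l\ne j}(w_j-w_l)}=\sum_{\substack{a_0,\dots,a_s\geq0\\a_0+\cdots+a_s=a-s}}w_0^{a_0}\cdots w_s^{a_s},
\end{equation}
and the sum on the right has $\binom as$ terms.

Let $T(h)=\sum_{j=0}^{q-1}\sigma^jh$. If $f$ has order $q$, then $T$ is the trace of a cyclic extension whose different has valuation $d_n+q-1$. The next lemma adapts the classical computation of that trace (compare \cite[Ch.~III, \S6]{serre}) to an arbitrary $f$.

\begin{lem}\label{trace}
Let $n\geq1$, suppose that $i_n$ is finite, and let $s\ge0$. Then
\[T(X^s)=\kappa_n\binom{s+d_n+q-1}{q-1}X^{s+d_n}+O(X^{s+d_n+1})+O(X^{s+i_n-i_{n-1}}).\]
\end{lem}

\begin{proof}
The product $\sigma^j\Pi_0$ is obtained from $\Pi_j$ by replacing $z_l$ with $z_{l+q}$ for each $l<j$. Since $\nu(z_{l+q}-z_l)=i_n+1$ and $\nu(z_j-z_l)\le i_{n-1}+1$, we have $\sigma^j\Pi_0/\Pi_j=1+O(X^{i_n-i_{n-1}})$. Put $\phi=X^s\Pi_0$. Then
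\[T(X^s)=\sum_{j=0}^{q-1}\frac{\phi(z_j)}{\sigma^j\Pi_0}=\sum_{j=0}^{q-1}\frac{\phi(z_j)}{\Pi_j}+O(X^{s+i_n-i_{n-1}}).\]
Now apply \eqref{euler} to each monomial of $\phi$, using $\phi\sim\kappa_nX^{s+d_n+q-1}$ and $z_j\sim X$.
\end{proof}

Write $\ell_m$ for the functional $\ell_g$ with $g=f^{p^m}$. It kills $X^{i_m+1}k[[X]]$ and sends $X^{i_m}$ to $\delta_m^{-1}$. The following identity relates consecutive levels. Its proof splits the fixed point into periodic cycles, an idea that comes from Lubin's proof of Sen's theorem \cite{lubin}.

\begin{lem}\label{cycles}
Let $n\ge1$ and suppose that $i_n$ is finite. For every $h\in k[X]$,
\[\ell_n(h^p)=\ell_{n-1}(h)^p+\ell_n\left(h\,T(h)^{p-1}\right).\]
\end{lem}

\begin{proof}
Both sides depend only on $f$ modulo $X^{2i_n+2}$. We may therefore assume that $f$ is a monic polynomial whose degree $E$ is divisible by $p$. Let $\Lambda=k[[\tau_0,\dots,\tau_{E-1}]]$ and $F=f+\sum_j\tau_jX^j\in\Lambda[X]$. For $m\le n$, the polynomial $F^{p^m}(X)-X$ is separable. Indeed, its discriminant is a polynomial in the non-leading coefficients of $F$, these are algebraically independent over $k$, and the discriminant is nonzero when $F$ is replaced by $X^E$.

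By Hensel's lemma, $F^{p^m}(X)-X=G_mU_m$ in $\Lambda[X]$, where $G_m$ is monic and reduces to $X^{i_m+1}$, and $U_m(0)$ is a unit. In an algebraic closure of the fraction field of $\Lambda$, choose a valuation ring dominating $\Lambda$, with maximal ideal $\mathfrak M$. The set $Z_m$ of roots of $G_m$ is the set of fixed points of $F^{p^m}$ in $\mathfrak M$. As $F(\mathfrak M)\subseteq\mathfrak M$, the map $F$ permutes $Z_n$, and $Z_{n-1}$ is the union of the cycles of length less than $q$.

For $\phi\in\Lambda[X]$ put
\[\mathcal L_m(\phi)=\sum_{\zeta\in Z_m}\frac{\phi(\zeta)}{(F^{p^m})'(\zeta)-1}=\sum_{\zeta\in Z_m}\frac{\phi(\zeta)}{U_m(\zeta)G_m'(\zeta)}.\]
Represent $\phi/U_m\in\Lambda[X]/(G_m)$ by a polynomial of degree at most $i_m$. By \eqref{euler}, $\mathcal L_m(\phi)$ is its coefficient of $X^{i_m}$. So $\mathcal L_m$ takes values in $\Lambda$ and reduces to $\ell_m$. It is thus enough to prove that
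\[\mathcal L_n\left(h^p-h\,T_F(h)^{p-1}\right)=\mathcal L_{n-1}(h)^p,\qquad\text{where } T_F(h)=\sum_{j=0}^{q-1}h\circ F^j.\]

Consider a cycle in $Z_n$ of length $p^m$, with multiplier $\chi$, and let $\Sigma$ be the sum of the values of $h$ on it. At each of its points, $(F^q)'-1=(\chi-1)^{p^{n-m}}$. If $m=n$, then $T_F(h)=\Sigma$ on the cycle, and its contribution to the left side is $(\Sigma^p-\Sigma\cdot\Sigma^{p-1})/(\chi-1)=0$. If $m<n$, then $T_F(h)=p^{n-m}\Sigma=0$ on the cycle, and its contribution is $\Sigma^p/(\chi-1)^{p^{n-m}}$. This is the $p$th power of its contribution to $\mathcal L_{n-1}(h)$.
\end{proof}

We can now pass from one level to the next. The first case below contains Theorem~\ref{lsthm}.

\begin{prop}\label{recursion}
Let $n\ge1$, suppose that $i_n$ is finite, and put $\bar e=\min\{e_n,\frac{p-1}{p}u_n\}$. Then $e_{n+1}\ge\bar e$, and the coefficient of $X^{i_n+p^{n+1}\bar e+1}$ in $f^{p^{n+1}}$ is $\delta_n^{p+1}\gamma_n$, where
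\[
\gamma_n=\begin{cases}
\delta_{n-1}^{-p}&\text{if }u_n<pu_{n-1},\\
\delta_{n-1}^{-p}+\kappa_n^{p-1}\delta_n^{-1}&\text{if }u_n=pu_{n-1},\\
\kappa_n^{p-1}\delta_n^{-1}&\text{if }u_n>pu_{n-1}\text{ and }p\mid u_n,\\
0&\text{if }u_n>pu_{n-1}\text{ and }p\nmid u_n.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $s_*=p^{n-1}u_n-d_n$ and $J=\max\{i_{n-1},s_*\}$. By \eqref{dn},
\[s_*-i_{n-1}=p^{n-1}(u_n-pu_{n-1}),\qquad ps_*+(p-1)d_n=i_n,\qquad i_n-J=p^n\bar e.\]
The second equality and \eqref{growth} show that $1\le J<i_n/p$.

Let $s\ge J$, and apply Lemma~\ref{cycles} to $h=X^s$. The first term on the right is $\delta_{n-1}^{-p}$ if $s=i_{n-1}$, and zero otherwise. For the second term we use Lemma~\ref{trace}. Since $s\geq i_{n-1}$, the last error term there is $O(X^{i_n})$, and after multiplication by $X^s$ it is killed by $\ell_n$. The second term is therefore zero if $s>s_*$, and if $s=s_*$ it equals
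\[\kappa_n^{p-1}\binom{p^{n-1}u_n+p^n-1}{p^n-1}^{p-1}\delta_n^{-1}.\]
By Lucas's theorem, the binomial coefficient is $1$ in $k$ if $p\mid u_n$, and $0$ otherwise. We conclude that $\ell_n(X^{ps})=0$ for $s>J$, and that $\ell_n(X^{pJ})=\gamma_n$.

Now apply Lemma~\ref{classical} and \eqref{rhocoeff} to $g=f^{p^n}$, with $e=i_n-s$, as $s$ decreases from $\lfloor i_n/p\rfloor$ to $J$. We find that $i(g^p)\ge i_n+p(i_n-J)$, and that the coefficient of $X^{i_n+p(i_n-J)+1}$ in $g^p$ is $\delta_n^{p+1}\gamma_n$.
\end{proof}

For the third step we need the leading term of the derivative of $x_n$.

\begin{lem}\label{derivative}
Let $n\geq0$, and suppose that $i_{n-1}$ is finite and that $r_0<r_1<\cdots<r_n\le\infty$. For every $\zeta\in K$ with $\nu(\zeta-X)>i_{n-1}+1$,
\[x_n(\zeta)-x_n(X)\sim\kappa_nX^{d_n+q-1}(\zeta-X).\]
In particular, $x_n'\sim\kappa_nX^{d_n+q-1}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $m<n$, the inductive hypothesis with $\zeta=z_q$ gives
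\[\frac{\sigma^{p^m}x_n}{x_n}=\frac{x_m(z_q)}{x_m(X)}=1+O(X^{d_m+i_n}).\]
If $0<j<q$ and $j$ is exactly divisible by $p^m$, then $\sigma^jx_n/x_n$ is a product of images of this quotient under powers of $\sigma$. Hence
\begin{equation}\label{almost}
\nu\left(x_n(z_j)-x_n(X)\right)\ge q+d_m+i_n.
\end{equation}

We may assume that $\zeta\ne X$, so that $z_0,\dots,z_{q-1},\zeta$ are distinct. Apply \eqref{euler} with these $q+1$ nodes to each monomial of $x_n(Y)-x_n(X)$, viewed as a series in $Y$. The constant term contributes nothing, and $x_n(Y)=Y^q+\cdots$, so
\[\frac{x_n(\zeta)-x_n(X)}{\prod_{j=0}^{q-1}(\zeta-z_j)}+\sum_{j=1}^{q-1}\frac{x_n(z_j)-x_n(X)}{(z_j-\zeta)\Pi_j}=1+O(X).\]
By \eqref{Pi} and \eqref{almost}, the $j$th summand has valuation at least
\[(q+d_m+i_n)-(i_m+1)-(d_n+q-1)=r_n-r_m>0.\]
Therefore $x_n(\zeta)-x_n(X)\sim\prod_j(\zeta-z_j)\sim(\zeta-X)\Pi_0$, as required. The last assertion follows by letting $\zeta$ tend to $X$.
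\end{proof}

We recall two standard facts about differential forms over $K$. First, the residue is invariant under substitutions. Second, for perfect $k$, the Cartier operator \cite{cartier}
\[\mathcal C\left(\sum_ja_jX^j\frac{dX}{X}\right)=\sum_ja_{pj}^{1/p}X^j\frac{dX}{X}\]
kills the exact forms $dh$, fixes the logarithmic forms $dh/h$, and satisfies $\Res(w^p\omega)=\Res(w\,\mathcal C\omega)^p$.

\begin{prop}\label{perturb}
Let $n\geq1$. Suppose that $f$ and $\tilde f=X+\sum\tilde c_sX^{s+1}$ have the same finite $i_m$ and the same $\delta_m$ for all $m<n$, and that $r_0<\cdots<r_{n-1}$. Let $e$ be an integer with
\[\tfrac{p-1}{p}u_{n-1}<e\le\min\{e_n(f),e_n(\tilde f)\},\]
and put $r=r(n,e)$. If $\tilde c_s=c_s$ for all $s<r$, then
\[\rho_{n,e}(\tilde f)-\rho_{n,e}(f)=\kappa_n(\tilde c_r-c_r).\]
\end{prop}

\begin{proof}
We may assume that $k$ is perfect. We drop the subscripts from $x_n$, $d_n$, $\kappa_n$ and $\rho_{n,e}$, and mark the objects attached to $\tilde f$ with a tilde. Put $i=i_{n-1}+qe$ and $u=u_{n-1}+e$. By \eqref{dn} and \eqref{rn},
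\[i+d=qu,\qquad i-d=r>r_{n-1}>0.\]
Both series have $r_n\ge r$, so Lemma~\ref{derivative} applies to both.

Choose $\varepsilon\in\{0,1\}$ so that $a=u+\varepsilon$ is prime to $p$, and put $L=i+q\varepsilon$. Then $p\nmid L$, and $qa=L+d<2L$. Define
\[y=x^{-a},\qquad\tilde y=\tilde x^{-a},\qquad\eta=x^{\varepsilon-1}dx.\]
The form $\eta$ is exact or logarithmic, and Lemma~\ref{derivative} gives
\[\eta\sim\kappa X^{L-r}\frac{dX}{X},\qquad dy\sim d\tilde y\sim-a\kappa X^{-L}\frac{dX}{X}.\]

We claim that if $\omega=(\beta X^L+O(X^{L+1}))\,dX/X$ is exact or logarithmic, with $\beta\in k$, then
\begin{equation}\label{pairing}
\Res(y\omega)=\Res(\tilde y\omega)=\frac{a\kappa\beta}{L}.
\end{equation}
To see this, write $y=v+w^p$ with $v\in V_1$. From $dv=dy$ we get $v\sim(a\kappa/L)X^{-L}$, so $\Res(v\omega)=a\kappa\beta/L$. On the other hand, $\nu(w)=-qa/p>-L$ and $\mathcal C\omega\in\{0,\omega\}$, so $\Res(w^p\omega)=\Res(w\,\mathcal C\omega)^p=0$. The same argument applies to $\tilde y$, which proves the claim.

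By \eqref{rhocoeff} we have $\sigma y-y=-a\rho X^{r-L}+O(X^{r-L+1})$, and likewise for $\tilde f$. We pair both of these with the same form $\eta$. Invariance of the residue gives
\begin{align*}
-a\kappa\rho&=\Res\left((\sigma y-y)\eta\right)=\Res\left(y(\sigma^{-1}\eta-\eta)\right),\\
-a\kappa\tilde\rho&=\Res\left((\tilde\sigma\tilde y-\tilde y)\eta\right)=\Res\left(\tilde y(\tilde\sigma^{-1}\eta-\eta)\right).
\end{align*}
The form $\sigma^{-1}\eta-\eta$ is the logarithmic differential of $\sigma^{-1}x/x$ if $\varepsilon=0$, and it is $d(\sigma^{-1}x-x)$ if $\varepsilon=1$. Since $\sigma^{-1}x/x=1+O(X^i)$, it is $O(X^L)\,dX/X$ in both cases. By \eqref{pairing}, we may replace $y$ by $\tilde y$ at the end of the first line. Subtracting, we obtain
\[-a\kappa(\tilde\rho-\rho)=\Res(\tilde y\omega),\qquad\text{where }\omega=\tilde\sigma^{-1}\eta-\sigma^{-1}\eta=\sigma^{-1}(\sigma\tilde\sigma^{-1}\eta-\eta).\]

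The form $\omega$ is again exact or logarithmic. The substitution $\sigma\tilde\sigma^{-1}$ sends $X$ to $\tilde f^{-1}(f(X))=X+(c_r-\tilde c_r)X^{r+1}+\cdots$, so it multiplies $X^\mu dX/X$ by $1+(\mu+r)(c_r-\tilde c_r)X^r+O(X^{r+1})$. Hence \eqref{pairing} applies to $\omega$ with $\beta=\kappa L(c_r-\tilde c_r)$. It gives $-a\kappa(\tilde\rho-\rho)=a\kappa^2(c_r-\tilde c_r)$, and we divide by $-a\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\ge1$, say that $f$ \emph{continues at $n$} if $i_n$ is finite and $\gamma_n=0$. By the formula for $\gamma_n$, this means that $u_n$ is finite and
\begin{equation}\label{continues}
(u_n>pu_{n-1}\text{ and }p\nmid u_n)\qquad\text{or}\qquad(u_n=pu_{n-1}\text{ and }\delta_n=\lambda_n).
\end{equation}
Note that $e_n\geq\frac{p-1}{p}u_n$ if and only if $u_n\geq pu_{n-1}$.

(1) We have $e_1>\frac{p-1}{p}u_0$ by \eqref{growth}. If $f$ continues at $n$, then Proposition~\ref{recursion} gives $e_{n+1}>\frac{p-1}{p}u_n$. If $i_n$ is finite and $f$ does not continue at $n$, it gives $e_{n+1}=\min\{e_n,\frac{p-1}{p}u_n\}$. In that case $u_{n+1}<2u_n\le pu_n$, so $f$ does not continue at $n+1$, and $e_{n+2}=e_{n+1}$. It follows that the ramification sequence is admissible, and that its length is the first $n$ at which $f$ does not continue (or $\infty$, if there is none).

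(2) By the proof of (1), $f$ has the given sequence if and only if the following holds for every integer $n$ with $1\le n\le N$:
\begin{equation}\label{level}
e_n(f)=e_n,\quad\text{and $f$ continues at $n$ if and only if $n<N$.}
\end{equation}
Assume \eqref{level} at all levels below $n$. Then $i_m(f)=i_m$ for $m<n$, and $e_n(f)>\frac{p-1}{p}u_{n-1}$. By Theorem~\ref{leading}, we have $e_n(f)=e_n$ if and only if $\rho_{n,e}=0$ for $\frac{p-1}{p}u_{n-1}<e<e_n$ and, when $e_n$ is finite, $\rho_{n,e_n}\ne0$.

Suppose that this is so. If $u_n\ne pu_{n-1}$, the second half of \eqref{level} is automatic. For $n<N$ it follows from Definition~\ref{admissible}(b). For $n=N$ it follows from (c), because the integrality of $e_{N+1}$ forces $p\mid u_N$ when $pu_{N-1}<u_N<\infty$. If $u_n=pu_{n-1}$, then by \eqref{continues} the second half says that $\delta_n=\rho_{n,e_n}$ equals $\lambda_n$ if and only if $n<N$. So \eqref{level} is equivalent to the conditions $C(n,e)$ of level $n$.

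(3) By \eqref{rn} and Definition~\ref{admissible}(a), the function $r(n,e)$ is strictly increasing on $\mathcal I$ and greater than $r_0=b$. Each element of $\mathcal I$ has finitely many predecessors, so we can argue by induction along $\mathcal I$. By the inductive hypothesis, each earlier residue is a function of $c_b,\dots,c_{r-1}$ on the set where the conditions before it hold. These residues include $\delta_m=\rho_{m,e_m}$ for $1\le m<n$, and $\delta_0=c_b$. So membership in $S$ and the values $\delta_0,\dots,\delta_{n-1}$ depend only on $c_b,\dots,c_{r-1}$.

Let $f\in S$. Its truncation $\tilde f=X+\sum_{s<r}c_sX^{s+1}$ then lies in $S$, with the same $i_m$ and $\delta_m$ for $m<n$. By the proof of (2), $e_n(f)$ and $e_n(\tilde f)$ are both at least $e$. Proposition~\ref{perturb} now gives
\[\rho_{n,e}(f)=\kappa_nc_r+\rho_{n,e}(\tilde f).\]
By \eqref{rhocoeff}, the last term is a fixed coefficient of $\tilde f^{p^n}$, and hence a polynomial over $\BF_p$ in $c_b,\dots,c_{r-1}$.
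\end{proof}

\begin{proof}[Proof of Corollary~\ref{bramified}]
The sequence with $e_n=b$ for all $n$ is admissible of length $1$. By Lemma~\ref{classical}, the conditions $C(1,e)$ with $e<b$ say that $\ell_f(X^{ps})=0$ for $1\le s<b/p$, and when they hold $\rho_{1,b}=c_b^{p+1}\resit(f)$. Finally, $u_1=2b$ equals $pu_0$ exactly when $p=2$, and then $\lambda_1=c_b^3$.
\end{proof}

\section{Applications to the Nottingham Group}\label{applications}

Theorem~\ref{main} lets us construct all the series with a given ramification sequence by choosing $c_b\neq0,c_{b+1},c_{b+2},\dots$ in order. If $r=r(n,e)$ for some $(n,e)\in\mathcal I$, then $c_r\mapsto\rho_{n,e}$ is a bijection of $k$. So $C(n,e)$ either prescribes $c_r$, or excludes one value, or excludes two values. Every other $c_r$ with $r>b$ is free. The construction can fail only if two values are excluded from a field with two elements. This gives the list of ramification sequences over an arbitrary field; for finite fields, compare \cite{laubie}.

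\begin{corollary}
If $k\ne\BF_2$, every admissible sequence is the ramification sequence of an element of $\mathcal N(k)$. If $k=\BF_2$, the exceptions are exactly the sequences of finite length $N$ with $u_N=2u_{N-1}$.
\end{corollary}

For finite $k$, the same construction shows how often each sequence occurs.

\begin{theorem}
Let $k$ be finite, and let $(i_n)$ be admissible of length $N$, with $N$ and $i_N$ finite. The set of $f\in\mathcal N(k)$ with ramification sequence $(i_n)$ has normalized Haar measure
\[\prod_{n=0}^N\frac{w_n}{|k|^{s_n}},\qquad\text{where}\quad s_n=e_n-\left\lfloor\tfrac{p-1}{p}u_{n-1}\right\rfloor,\qquad
w_n=\begin{cases}|k|-1&\text{if }u_n\ne pu_{n-1},\\ 1&\text{if }u_n=pu_{n-1}\text{ and }n<N,\\ |k|-2&\text{if }u_n=pu_{n-1}\text{ and }n=N.\end{cases}\]
Almost every $f$ with $i(f)=b$ has a ramification sequence of this kind.
\end{theorem}

\begin{proof}
Under Haar measure the $c_r$ are independent and uniformly distributed. The event $i(f)=b$ has probability $(|k|-1)|k|^{-b}$, which is the factor for $n=0$. At level $n\ge1$ there are $s_n$ conditions. Each of the first $s_n-1$ allows one value of its coefficient, and the last allows $w_n$ values. This proves the formula.

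There are countably many admissible sequences with $N$ finite and $i_N=\infty$. Each of them prescribes infinitely many coefficients, so together they have measure zero. Finally, let $n\ge3$, and condition on $i_0,\dots,i_{n-1}$ and on the length being at least $n$. With probability $1-|k|^{-1}$, the number $e_n$ takes its least possible value $\lfloor\frac{p-1}{p}u_{n-1}\rfloor+1$. Since $u_{n-1}\ge4$, this gives $u_n<pu_{n-1}$, and the length is $n$. So infinite length has probability zero.
\end{proof}

For finite $k$, Keating \cite[\S2]{keating06} observed that the series whose $e_n$ have a given finite eventual value form an open set. Our last result finds, over any field, the exact number of coefficients that determine the ramification sequence. It also shows that
\[r_n=2i_n-p^nu_n\]
measures the distance from $f$ to the elements of order $p^n$.

\begin{theorem}
Let $f$ have a ramification sequence of length $N$, and let $n$ be an integer with $1\le n\le N$ and $i_n$ finite.
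\begin{enumerate}
\item If $g\equiv f\pmod{X^{r_n+2}}$, then $i_m(g)=i_m(f)$ and $\delta_m(g)=\delta_m(f)$ for all $m\le n$. If $n=N$, the same holds for all $m\ge0$.
\item There is an element $g\in\mathcal N(k)$ of order $p^n$ with $g\equiv f\pmod{X^{r_n+1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(3), the conditions of levels at most $n$ and the values $\delta_0,\dots,\delta_n$ depend only on $c_b,\dots,c_{r_n}$. If $n=N$, these are all the conditions, and Proposition~\ref{recursion} determines the later $\delta_m$. This proves (1).

For (2), note that $(i_0,\dots,i_{n-1},\infty,\infty,\dots)$ is admissible of length $n$. Those of its conditions that are attached to indices $r<r_n$ are also conditions for the sequence of $f$, so $f$ satisfies them. Keep the coefficients $c_r$ with $r<r_n$, and choose the later ones in order so as to satisfy the remaining conditions.
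\end{proof}

\begin{thebibliography}{99}

\bibitem{cartier}
Pierre Cartier.
\newblock Une nouvelle op\'eration sur les formes diff\'erentielles.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 244:426--428, 1957.

\bibitem{kk}
Kenz Kallal and Hudson Kirkpatrick.
\newblock Ramification of wild automorphisms of {L}aurent series fields.
\newblock {\em Proceedings of the American Mathematical Society}, 149:991--1009, 2021. arXiv:1611.01077.

\bibitem{keating92}
Kevin Keating.
\newblock Automorphisms and extensions of $k((t))$.
\newblock {\em Journal of Number Theory}, 41:314--321, 1992.

\bibitem{keating05}
Kevin Keating.
\newblock How close are $p$th powers in the {N}ottingham group?
\newblock {\em Journal of Algebra}, 287, 2005. arXiv:math/0207273.

\bibitem{keating06}
Kevin Keating.
\newblock Extensions of local fields and truncated power series.
\newblock {\em Journal of Number Theory}, 116, 2006. arXiv:math/0312391.

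\bibitem{laubie}
Fran\c{c}ois Laubie.
\newblock Ramification des s\'eries formelles.
\newblock {\em Canadian Mathematical Bulletin}, 47, 2004.

\bibitem{ls}
F.~Laubie and M.~Sa\"{\i}ne.
\newblock Ramification of some automorphisms of local fields.
\newblock {\em Journal of Number Theory}, 72:174--182, 1998.

\bibitem{lrl}
Karl-Olof Lindahl and Juan Rivera-Letelier.
\newblock Optimal cycles in ultrametric dynamics and minimally ramified power series.
\newblock {\em Compositio Mathematica}, 152:187--222, 2016. arXiv:1311.4478.

\bibitem{lubin}
Jonathan Lubin.
\newblock Sen's theorem on iteration of power series.
\newblock {\em Proceedings of the American Mathematical Society}, 123:63--66, 1995.

\bibitem{marshall}
Murray~A. Marshall.
\newblock Ramification groups of abelian local field extensions.
\newblock {\em Canadian Journal of Mathematics}, 23:271--281, 1971.

\bibitem{nordqvist}
Jonas Nordqvist.
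\newblock Wildly ramified power series with large multiplicity.
\newblock {\em Journal of Number Theory}, 225, 2021. arXiv:1909.10782.

\bibitem{nrl}
Jonas Nordqvist and Juan Rivera-Letelier.
\newblock Residue fixed point index and wildly ramified power series.
\newblock {\em Journal of the London Mathematical Society}, 102, 2020. arXiv:1904.04494.

\bibitem{sen}
Shankar Sen.
\newblock On automorphisms of local fields.
\newblock {\em Annals of Mathematics}, 90:33--46, 1969.

\bibitem{serre}
Jean-Pierre Serre.
\newblock {\em Local Fields}.
\newblock Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem{wintenberger}
Jean-Pierre Wintenberger.
\newblock Automorphismes des corps locaux de caract\'eristique $p$.
\newblock {\em Journal de Th\'eorie des Nombres de Bordeaux}, 16:429--456, 2004.

\bibitem{york}
I.~O. York.
\newblock {\em The group of formal power series under substitution}.
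\newblock PhD thesis, Nottingham University, 1990.

\end{thebibliography}

\end{document}
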